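\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\pos{\mathbb{R}_{>0}}
\newcommand\trop{\mathbb{R}^t}
\newcommand\A{\mathcal{A}}
\newcommand\X{\mathcal{X}}
\newcommand\Z{\mathcal{Z}}
\newcommand\C{\mathcal{C}}
\newcommand\V{\mathcal{V}}
\newcommand\bi{\mathbf{i}}
\DeclareMathOperator\Trop{Trop}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\sgn{sgn}

\begin{document}

\title[Nielsen-Thurston theory for arbitrary seeds]
{A Nielsen-Thurston theory for the cluster modular groups of arbitrary seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

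\begin{abstract}
Ishibashi described the Nielsen-Thurston types of elements of a cluster modular group by their fixed points, for seeds of Teichm\"uller type. We extend the theory to all skew-symmetrizable seeds. Each of the two positive real parts contains a canonical contractible domain on which the group acts properly discontinuously, and an element is periodic if and only if it fixes a point of this domain. Every element of infinite order has fixed points on both tropical boundaries. A cluster-pseudo-Anosov element in rank four shows that the domains cannot be replaced by the whole spaces.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The \emph{cluster modular group} $\Gamma$ of a seed, introduced by Fock and Goncharov \cite{FG09}, is formed by the sequences of mutations and permutations which bring the exchange matrix back to itself. It acts on two manifolds $\A(\pos)$ and $\X(\pos)$, on their \emph{tropical boundaries} $P\A(\trop)$ and $P\X(\trop)$, and on the \emph{cluster complex} $\C$. When the seed comes from a triangulated surface, these objects are versions of the mapping class group, the Teichm\"uller space, the Thurston boundary and the arc complex. This dictionary led Ishibashi to the following definition.

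\begin{dfn}[Nielsen-Thurston types \cite{Ish19}]
An element $\phi\in\Gamma$ is \emph{periodic} if its order is finite, \emph{cluster-reducible} if it fixes a point of the geometric realization of $\C$, and \emph{cluster-pseudo-Anosov (cluster-pA)} if none of its positive powers is cluster-reducible.
\end{dfn}

The main theorem of \cite{Ish19} concerns seeds \emph{of Teichm\"uller type}. These are defined by two conditions: a growth condition (T1), which holds if $\Gamma$ acts properly discontinuously, and a condition (T2) on the non-negative part $\X(\trop)_+$ of the tropical $\X$-space. For such seeds the theorem says that $\phi$ is periodic if and only if it has fixed points in $\A(\pos)$ and $\X(\pos)$, that $\phi$ is cluster-reducible if and only if it has a fixed point in $P\X(\trop)_+$, and that a cluster-pA element has a fixed point in $P\X(\trop)\setminus P\X(\trop)_+$. The two conditions are verified there for seeds of finite type, for surfaces, and for quivers with two vertices.

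Later work has gone in two directions. Ishibashi and Kano \cite{IK19,IK20} introduced sign stability, a dynamical property of mutation loops modelled on pseudo-Anosov mapping classes. Ishibashi \cite{Ish26} found fixed points of finite subgroups, under a hypothesis which holds when there is a cluster Donaldson-Thomas transformation. Some restriction is needed if an interior fixed point is to force periodicity: the Weyl groups realized in cluster modular groups by Inoue, Ishibashi and Oya \cite{IIO} can be infinite, and they fix the image of $\A(\pos)$ in $\X(\pos)$ pointwise (see \cite{Ish26}).

In this paper we put the restriction on the point and none on the seed. We define two open sets
\[
\Omega_\A\subset\A(\pos),\qquad \Omega_\X\subset\X(\pos).
\]
The first consists of the points near which all cluster variables have a common positive lower bound. The second consists of the points near which all theta series converge. Their role is like that of the interior of the Tits cone for a Coxeter group. Our main theorem is the following. Volume means Lebesgue measure in logarithmic cluster coordinates.

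\begin{thm}[Section \ref{sec:NT}]\label{thm:main}
Let $\bi$ be an arbitrary seed, $\phi$ an element of its cluster modular group, and $\Z=\A$ or $\X$.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $\phi$ is periodic;
\item $\phi$ has a fixed point in $\Omega_\Z$;
\item the set of points of $\Z(\pos)$ with bounded forward orbit has positive volume.
\end{enumerate}
\item The element $\phi$ is cluster-reducible if and only if it has a fixed point in $P\X(\trop)_+$.
\item If $\phi$ has infinite order, then it has a fixed point in $P\Z(\trop)$. If $\phi$ is cluster-pA, then it has a fixed point in $P\X(\trop)\setminus P\X(\trop)_+$.
\end{enumerate}
\end{thm}

Part (2) is a short consequence of \cite{Ish19,GHKK,CL20}, included to complete the picture. The new parts are (1) and (3). They rest on the following substitute for (T1).

\begin{thm}[Section \ref{sec:domains}]\label{thm:domains}
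Let $\bi$ be an arbitrary seed, and $\Z=\A$ or $\X$.
\begin{enumerate}
\item The open set $\Omega_\Z$ is non-empty, contractible and $\Gamma$-invariant.
\item If $K\subset\Omega_\Z$ and $K'\subset\Z(\pos)$ are compact, then $\gamma K\cap K'\ne\emptyset$ for only finitely many $\gamma\in\Gamma$.
\item If $K\subset\Z(\pos)$ is compact and $\eta>0$, then $\vol(K\cap\gamma K)\ge\eta$ for only finitely many $\gamma\in\Gamma$.
\end{enumerate}
\end{thm}

Thus every cluster modular group acts properly discontinuously on a contractible manifold whose dimension is the mutable rank. Under an element of infinite order, the orbit of a point of $\Omega_\Z$ accumulates only on the tropical boundary. If $\X(\trop)_+$ lies in no half-space of some chart, then $\Omega_\X=\X(\pos)$ and the seed is of Teichm\"uller type (Corollary \ref{cor:Teich}). In general neither domain can be dispensed with, even for cluster-pA elements.

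\begin{thm}[Section \ref{sec:example}]\label{thm:example}
There is a skew-symmetric seed of rank $4$, without frozen vertices, whose cluster modular group contains a cluster-pA element with fixed points in both $\A(\pos)$ and $\X(\pos)$.
\end{thm}

So the second and third statements of Ishibashi's theorem are true for all seeds, while the first is false in general and becomes true for all seeds on $\Omega_\A$ and $\Omega_\X$. We do not prove that orbits converge to the boundary fixed points, and we do not determine exactly which seeds satisfy (T1).

Section \ref{sec:prelim} fixes notation and lists the results that we quote. The two domains are studied in Section \ref{sec:domains}, and the three types are treated in turn in Section \ref{sec:NT}. Section \ref{sec:example} gives the example. The estimate showing that $\Omega_\X$ is non-empty is in Appendix \ref{app}.

\section{Cluster modular groups and theta functions}\label{sec:prelim}

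\subsection{Cluster ensembles}
Let $\bi=(I,I_0,\epsilon,d)$ be a seed as in \cite{Ish19}, so that $(\epsilon_{ij}d_j)$ is skew-symmetric. We take $I=\{1,\dots,N\}$, with mutable vertices $1,\dots,n$ and $n\ge1$. Write $[a]_+=\max(a,0)$. A \emph{chart} $t$ is obtained from the initial chart $t_0$ by mutations and relabellings of mutable vertices. It gives global coordinates $(A_{j;t})_{j\le N}$ on $\A(\pos)$ and $(X_{i;t})_{i\le n}$ on $\X(\pos)$. We omit the subscript $t_0$. The mutation $\mu_k$ keeps $A_j$ for $j\ne k$, and
\begin{gather*}
A_kA_k'=M_++M_-,\qquad M_\pm=\prod_jA_j^{[\pm\epsilon_{kj}]_+},\\
X_k'=X_k^{-1},\qquad X_i'=X_i\bigl(1+X_k^{-\sgn\epsilon_{ik}}\bigr)^{-\epsilon_{ik}}\quad(i\ne k).
\end{gather*}
Convexity and boundedness always refer to the logarithms of the coordinates, in the chart $t_0$ unless another is named. In logarithmic coordinates mutations have Jacobian $\pm1$, so Lebesgue measure $\vol$ does not depend on the chart.

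An element $\gamma\in\Gamma$ is given by a chart $t$ with the same exchange matrix as $t_0$, and acts by $\gamma^*A_j=A_{j;t}$ and $\gamma^*X_i=X_{i;t}$. The map $p:\A(\pos)\to\X(\pos)$ with $p^*X_i=\prod_jA_j^{\epsilon_{ij}}$ is equivariant. The group $\Gamma$ permutes the set $\V$ of all \emph{cluster variables} $A_{j;t}$, in which we include the frozen ones. The simplices of $\C$ are the sets of mutable cluster variables belonging to a common chart. This agrees with the definition in \cite{Ish19}, because the clusters containing a given set of cluster variables form a connected subgraph of the exchange graph \cite{CL20}.

To pass to the notation of \cite{FZ07}, put
\[
y_{i;t}=X_{i;t}^{-1},\qquad B=(b_{ij})=(-\epsilon_{ji})_{i,j\le n},\qquad \langle\nu,m\rangle=\sum_{i=1}^nd_i\nu_im_i .
\]
Then $(y_{i;t})$ is a $Y$-pattern with initial matrix $B$, and the form $\langle\nu,B\nu'\rangle$ is skew-symmetric. Let $(b^t_{ij})$, $c_{i;t}$, $g_{i;t}$ and $F_{i;t}(y)$ be its exchange matrices, $c$-vectors, $g$-vectors and $F$-polynomials. Let $G_t$ be the matrix with columns $g_{i;t}$, and $\sigma_t$ the cone which they span. We use the following known facts.

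\begin{enumerate}
\item[(C1)] In every chart, each $u\in\V$ is a Laurent polynomial with non-negative integer coefficients, in which the frozen variables have non-negative exponents \cite{FZ03,LS15,GHKK}.
\item[(C2)] We have $G_t\in GL_n(\ZZ)$. The number $\langle c_{k;t},g_{i;t}\rangle$ is zero for $i\ne k$ and positive for $i=k$. The non-zero entries of $c_{k;t}$ have a common sign $\tau$, and for $t'=\mu_kt$ we have
\[
g_{k;t}+g_{k;t'}=\sum_i[-\tau b^t_{ik}]_+\,g_{i;t},\qquad
F_{k;t}F_{k;t'}=(1+y_{k;t}^{\tau})\prod_iF_{i;t}^{[-\tau b^t_{ik}]_+}.
\]
See \cite{FZ07,NZ12,GHKK}.
\item[(C3)] The action of $\Gamma$ on $\A(\pos)$ is faithful, and an element of $\Gamma$ is determined by its matrix $G_t$. The exchange graphs of $\pm B$ and $\pm B^T$ coincide and do not depend on the frozen variables \cite{NZ12,Nak21}. A cluster variable whose $F$-polynomial is $1$ is initial; see \cite[Section 2]{GM}.
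\end{enumerate}

\subsection{Tropical compactifications}
Let $\Z=\A$ or $\X$. Replacing $(+,\times)$ by $(\max,+)$ in the mutation rules defines the tropical space $\Z(\trop)$, and $P\Z(\trop)$ is its sphere of rays. In logarithmic coordinates a change of charts differs from its tropicalization by a bounded map. Hence the radial compactification
\[
\overline\Z=\Z(\pos)\sqcup P\Z(\trop)
\]
is a closed disk on which $\Gamma$ acts by homeomorphisms; see \cite[Section 1.3]{Ish19}. Let $K_t\subset\X(\trop)$ be the cone on which all coordinates of the chart $t$ are non-negative. The \emph{non-negative part} is $\X(\trop)_+=\bigcup_tK_t$.

\subsection{Theta functions}\label{sub:theta}
We quote the construction of Gross, Hacking, Keel and Kontsevich \cite{GHKK} for the matrix $B$ with principal coefficients, with the frozen directions projected away. See also \cite{Nak23}. Let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$.

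The \emph{scattering diagram} of $B$ is a collection of \emph{walls} $(\mathfrak d,f)$. Here $\mathfrak d\subset\R^n$ is a closed cone of codimension one in the hyperplane $\nu_0^\perp=\{\langle\nu_0,\cdot\rangle=0\}$ for a primitive vector $\nu_0\in\ZZ^n_{\ge0}$, and $f\in1+y^{\nu_0}\ZZ_{\ge0}[[y^{\nu_0}]]$. Up to any given degree in $y$, only finitely many walls are non-trivial. The diagram contains the \emph{initial walls} $(e_k^\perp,1+y_k)$, and every other wall satisfies $B\nu_0\notin\mathfrak d$. Crossing a wall towards the side $\langle\nu_0,\cdot\rangle>0$ acts on $\mathbb Q[x^{\pm1}][[y]]$ by
\begin{equation}\label{eq:cross}
x^my^\nu\longmapsto x^my^\nu f^{-\kappa\langle\nu_0,\,m+B\nu\rangle},
\end{equation}
where $\kappa>0$ makes $\kappa\langle\nu_0,\cdot\rangle$ a primitive integral linear form. The composite of these maps along a generic path, the \emph{path-ordered product}, depends only on the endpoints \cite[Theorems 1.12 and 1.13]{GHKK}.

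A \emph{broken line} for $m\in\ZZ^n$ is a piecewise linear path, parametrized by $(-\infty,0]$, with finitely many segments. Each segment carries a monomial $c\,x^my^\nu$ and has velocity $-(m+B\nu)$. The first monomial is $x^m$. The path may bend only where it crosses a wall, and the monomial is then multiplied by a term of a positive power of $f$. The sum of the last monomials of the broken lines ending at a generic point $Q$ is the \emph{theta function} $x^mF_{Q,m}(y)$. The series $F_{Q,m}\in\ZZ_{\ge0}[[y]]$ has constant term $1$. For $Q$ in the positive orthant we write
\[
F_m=F_{Q,m},\qquad Z_j=F_{-e_j},\qquad \chi_\nu=y^\nu F_{B\nu}\quad(\nu\in\ZZ^n),
\]
and we call the $F_m$ the \emph{theta series}. The symbol $\preceq$ denotes coefficientwise inequality.

\begin{enumerate}
\item[($\Theta1$)] Theta functions at different points $Q$ are related by path-ordered products \cite[Theorem 3.5]{GHKK}.
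\item[($\Theta2$)] If $Q$ and $m$ both lie in $\R^n_{\ge0}$, or both in $\R^n_{\le0}$, then $F_{Q,m}=1$. Indeed, as in \cite[Proposition 3.8]{GHKK}, the pairing of the current exponent $\nu$ with the position on a broken line is continuous, starts at $0$, and has derivative $-\langle\nu,m\rangle$. Its sign at the endpoint forces $\nu=0$.
\item[($\Theta3$)] We have $F_{m+m'}\preceq F_mF_{m'}$, since the structure constants of theta functions are non-negative and the leading one is $1$ \cite[Proposition 6.4]{GHKK}.
\item[($\Theta4$)] Each $\sigma_t$ is a chamber of the diagram. The path-ordered product from $\sigma_t$ to the positive orthant sends $x^{g_{i;t}}$ to $x^{g_{i;t}}F_{i;t}$, and $F_m=\prod_iF_{i;t}^{a_i}$ for $m=\sum_ia_ig_{i;t}$ with $a_i\in\ZZ_{\ge0}$ \cite[Theorem 4.9]{GHKK}. Since $Bc_{k;t}=\sum_ib^t_{ik}g_{i;t}$, it sends $y^{c_{k;t}}$ to $y^{c_{k;t}}\prod_iF_{i;t}^{b^t_{ik}}=y_{k;t}$ \cite{FZ07}.
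\item[($\Theta5$)] The chamber $\sigma_{\mu_kt_0}$ is separated from the positive orthant by the wall $(e_k^\perp,1+y_k)$ alone. For $Q$ in this chamber, the theta series $F'$ of $B'=\mu_k(B)$ satisfy
\[
F'_{m'}(y')=Y_k^{-[m_k]_+}F_{Q,m}(Y),\qquad y_k'=Y_k^{-1},\quad y'_j=Y_jY_k^{[b_{kj}]_+}\quad(j\ne k).
\]
Here $m\mapsto m'$ is the bijection of $\ZZ^n$ with $m'_k=-m_k$ and $m'_i=m_i+[-b_{ik}]_+m_k+b_{ik}[m_k]_+$ for $i\neq k$ \cite[Proposition 3.6]{GHKK}.
\end{enumerate}
From ($\Theta2$) and ($\Theta3$) we get
\begin{equation}\label{eq:dom}
F_m\preceq\prod_jZ_j^{[-m_j]_+}.
\end{equation}

\section{Invariant domains in the positive real parts}\label{sec:domains}
This section proves Theorem \ref{thm:domains}. Parts (1) and (2) are Propositions \ref{prop:A} and \ref{prop:X}, and part (3) is proved in Section \ref{sub:vol}.

\subsection{The domain in the $\A$-space}
Identify $\A(\pos)$ with $\R^N$ by $a_j=\log A_j$. For $u\in\V$ put $\psi_u=\log u$. By (C1) this is a convex function of $a$.

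\begin{dfn}
Let $\Omega_\A$ be the set of points having a neighborhood $W$ with $\inf_{u\in\V}\inf_W\psi_u>-\infty$. Let $\mathcal P=\{a\mid\psi_u(a)\ge0\text{ for all }u\in\V\}$.
\end{dfn}

Both sets are $\Gamma$-invariant, and $\Omega_\A$ is open and contains the interior of $\mathcal P$. In the absence of frozen variables $\mathcal P$ is the \emph{superunitary region} of Gunawan and Muller \cite{GM}, who described it in finite type. Our results on the $\A$-space come from one inequality, which is uniform in $u$.

\begin{lem}[the radial inequality]\label{lem:radial}
Let $K\subset\R^N$ be a compact convex set containing $[0,1]^N$. There is $\delta\in(0,1]$ such that
\[
\psi_u\bigl(z+r(a-z)\bigr)\ge r\,\psi_u(a)
\]
for all $u\in\V$, $a\in K$, $z\in[0,\delta]^N$ and $r\in[0,1]$. In particular $[0,\delta]^N\subset\mathcal P$.
\end{lem}

\begin{proof}
For a chart $t$, let $E_t$ be the vector field with $E_t\log A_{j;t}=\log A_{j;t}$ for all $j$. Expand $u$ in this chart. Then $E_t\psi_u$ is a weighted average of the logarithms of the Laurent monomials which occur in $u$. Each of these monomials is at most $u$, because the coefficients are positive integers. Hence
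\begin{equation}\label{eq:Euler}
E_t\psi_u\le\psi_u.
\end{equation}
We compare $E_{t_0}$ with $E_{\mu_kt_0}$. They agree on $a_j$ for $j\ne k$. Put $w=M_+/(M_++M_-)$. From $a_k=\log(M_++M_-)-\log A'_k$ we get
\[
E_{\mu_kt_0}a_k=w\log M_++(1-w)\log M_--\log A_k'=a_k-h_k,
\]
where $h_k=-w\log w-(1-w)\log(1-w)$ is a continuous function with $0<h_k<1$. Thus $E_{\mu_kt_0}=E_{t_0}-h_k\partial_k$, where $\partial_k=\partial/\partial a_k$.

Let $\delta=\frac1n\min_k\min_Kh_k$. For $a\in K$ and $z\in[0,\delta]^N$, the tangent vector $a-z$ at $a$ equals
\[
\Bigl(1-\sum_{k\le n}\frac{z_k}{h_k}\Bigr)E_{t_0}+\sum_{k\le n}\frac{z_k}{h_k}E_{\mu_kt_0}-\sum_{j>n}z_j\partial_j .
\]
The first two terms form a convex combination, and $\partial_j\psi_u\ge0$ for $j>n$ by (C1). So \eqref{eq:Euler} gives $(d\psi_u)_a(a-z)\le\psi_u(a)$. Applying this at the points $a(r)=z+r(a-z)\in K$, we see that $\psi_u(a(r))/r$ is non-increasing on $(0,1]$. This proves the inequality for $r>0$, and the case $r=0$ follows by continuity.
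\end{proof}

Read backwards, the inequality spreads an upper bound from a point to an open set.

\begin{lem}\label{lem:spread}
Let $W$ be a bounded open neighborhood of a point $a\in\R^N$. There are a neighborhood $W'$ of $a$, a non-empty open set $U\subset W$ and $R>1$ such that
$\psi_u(a'')\le R\,\psi_u(a')$ for all $u\in\V$, $a'\in W'$ and $a''\in U$.
\end{lem}

\begin{proof}
Take $K\supset W$ and $\delta$ as in Lemma \ref{lem:radial}, and fix $z_0\in(0,\delta)^N$. Choose $R>1$ so that $\tilde a=z_0+R(a-z_0)$ lies in $W$. If $a'$ is near $a$ and $a''$ is near $\tilde a$, then $z=(Ra'-a'')/(R-1)$ is near $z_0$, so it lies in $[0,\delta]^N$. Since $a'=z+R^{-1}(a''-z)$, Lemma \ref{lem:radial} applies.
\end{proof}

\begin{lem}\label{lem:discrete}
Let $U\subset\A(\pos)$ be non-empty and open, and let $K$ be compact. Then $\gamma U\subset K$ for only finitely many $\gamma\in\Gamma$.
\end{lem}

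\begin{proof}
Suppose that $\gamma_1,\gamma_2,\dots$ are distinct and $\gamma_lU\subset K$. Let $\widehat U\subset(\mathbb C^*)^N$ be the set of points $(A_j)$ with $(|A_j|)\in U$. The Laurent polynomials $\gamma_l^*A_j$ have non-negative coefficients and are uniformly bounded on $U$, so they are uniformly bounded on $\widehat U$. By Montel's theorem we may assume that the maps $\gamma_l:U\to K$ converge locally uniformly, together with their derivatives. The limit has Jacobian $\pm1$. By the inverse function theorem there are a compact set $U_0\subset U$ and an open ball $U'$ with $U'\subset\gamma_lU_0$ for all large $l$. It follows that $\alpha_l=\gamma_{l+1}\gamma_l^{-1}$ and $\alpha_l^{-1}$ tend to the identity uniformly on $U'$.

The Laurent polynomials $\alpha_l^*A_j$ are therefore uniformly bounded on $\widehat{U'}$, and by Vitali's theorem they converge to $A_j$ locally uniformly there. By Cauchy's formula, the coefficient of the monomial $A_j$ in $\alpha_l^*A_j$ tends to $1$. It is an integer, so it equals $1$ for large $l$. Then $\alpha_l^*A_j\ge A_j$ on all of $\A(\pos)$. In the same way $(\alpha_l^{-1})^*A_j\ge A_j$. Hence $\alpha_l$ acts trivially, which contradicts (C3).
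\end{proof}

\begin{prop}\label{prop:A}
Parts (1) and (2) of Theorem \ref{thm:domains} hold for $\Z=\A$.
\end{prop}

\begin{proof}
(1) By Lemma \ref{lem:radial}, $\Omega_\A$ contains an open cube. Let $S\subset\Omega_\A$ be compact. There are a bounded open set $W\supset S$ and $c>0$ such that $\psi_u\ge-c$ on $W$ for all $u$. Apply Lemma \ref{lem:radial} with $K\supset W$, and take $z\in(0,\delta)^N\subset\Omega_\A$. For $0<r\le1$ we have $\psi_u\ge-c$ on the open set $z+r(W-z)$. So the cone over $S$ with apex $z$ lies in $\Omega_\A$. Thus $\Omega_\A$ is a connected manifold with trivial homotopy groups, and it is contractible.

(2) Suppose that $\gamma_l(q_l)\in K'$ with $q_l\in K$ and the $\gamma_l$ distinct. We may assume $q_l\to a\in\Omega_\A$. Take a bounded open neighborhood $W$ of $a$ on which the $\psi_u$ have a common lower bound, and take $U\subset W$ from Lemma \ref{lem:spread}. The components of the map $\gamma_l:\R^N\to\R^N$ are among the $\psi_u$, and their values at $q_l$ are bounded independently of $l$. Hence they are uniformly bounded above and below on $U$ for large $l$. This contradicts Lemma \ref{lem:discrete}.
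\end{proof}

\subsection{The domain in the $\X$-space}
Evaluating the theta series of the matrix $(b^t_{ij})$ at the coordinates $(y_{i;t})$, we obtain functions $F^t_m,\chi^t_\nu:\X(\pos)\to(0,\infty]$ for each chart $t$.

\begin{lem}\label{lem:indep}
The set $D=\{q\mid F^t_m(q)<\infty\text{ for all }m\in\ZZ^n\}$ and the set of functions $\{\chi^t_\nu\mid\nu\in\ZZ^n\}$ do not depend on $t$.
\end{lem}

\begin{proof}
It suffices to compare $t_0$ with $t'=\mu_kt_0$. We use the notation of ($\Theta5$), and put $Y_j=y_j(1+y_k)^{-b_{kj}}$. Then $Y_k=y_k$ and $y'_j=y_{j;t'}$. By ($\Theta1$) and \eqref{eq:cross},
\begin{equation}\label{eq:formal}
F_m(y)=(1+y_k)^{-m_k}F_{Q,m}(Y)
\end{equation}
as formal power series. Group the terms of $F_m$ and $F_{Q,m}$ by their degrees in the variables with index $j\ne k$. By ($\Theta5$), a group of $F_{Q,m}$ is both a power series in $Y_k$ and a monomial times a power series in $Y_k^{-1}$. So it has finitely many terms. The same holds for $F_m$, by ($\Theta5$) with the two charts exchanged. The identity \eqref{eq:formal} respects the grouping. For each group it is therefore an identity of rational functions, which we may evaluate at a positive point. All terms are non-negative, so summing over the groups gives
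\[
F^{t'}_{m'}=y_k^{-[m_k]_+}(1+y_k)^{m_k}F^{t_0}_m
\]
as functions with values in $(0,\infty]$. This proves the first assertion.

If $m=B\nu$, put $\nu'_j=\nu_j$ for $j\ne k$ and $\nu'_k=-\nu_k+\sum_j[b_{kj}]_+\nu_j-[m_k]_+$. This defines a bijection $\nu\mapsto\nu'$ of $\ZZ^n$. The mutation rule of $B$ gives $B'\nu'=m'$, and we have $(y')^{\nu'}=y^\nu y_k^{[m_k]_+}(1+y_k)^{-m_k}$. Hence $\chi^{t'}_{\nu'}=\chi^{t_0}_\nu$.
\end{proof}

\begin{dfn}
Let $\Omega_\X$ be the interior of $D$.
\end{dfn}

By \eqref{eq:dom}, $D$ is the set where the $n$ series $Z_1,\dots,Z_n$ converge. The next lemma shows that a point of $D$ has bounded coordinates in only finitely many clusters.

\begin{lem}\label{lem:key}
For $q\in D$, every chart $t$ and all $j,k\le n$, we have
\[
\bigl|(G_t^{-1})_{kj}\bigr|\cdot\log\bigl(1+e^{-|\log X_{k;t}(q)|}\bigr)\le\log Z_j(q).
\]
\end{lem}

\begin{proof}
The function $\Lambda(m)=\log F_m(q)$ on $\ZZ^n$ is subadditive by ($\Theta3$). By ($\Theta4$) it agrees on $\sigma_t\cap\ZZ^n$ with the linear form $\ell_t$ defined by $\ell_t(g_{i;t})=\log F_{i;t}(q)$. Choose a lattice point $m$ with $m,\,m\pm e_j\in\sigma_t$. Then $\pm\ell_t(e_j)=\Lambda(m\pm e_j)-\Lambda(m)\le\Lambda(\pm e_j)$. As $\Lambda(e_j)=0$, we get
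\begin{equation}\label{eq:slope}
-\log Z_j(q)\le\ell_t(e_j)\le0\qquad\text{for every chart }t.
\end{equation}
Let $t'=\mu_kt$. The form $\ell_t-\ell_{t'}$ vanishes on $g_{i;t}$ for $i\ne k$. By the two formulas in (C2), its value on $g_{k;t}$ is $\log(1+y_{k;t}(q)^\tau)$. Hence
\[
\ell_t(e_j)-\ell_{t'}(e_j)=(G_t^{-1})_{kj}\log\bigl(1+y_{k;t}(q)^\tau\bigr).
\]
By \eqref{eq:slope} the left side has absolute value at most $\log Z_j(q)$. Finally, $y_{k;t}^\tau\ge e^{-|\log X_{k;t}|}$.
\end{proof}

\begin{prop}\label{prop:X}
In every chart $t$, the set $\Omega_\X$ is convex and is stable under increasing the coordinates $X_{i;t}$. Parts (1) and (2) of Theorem \ref{thm:domains} hold for $\Z=\X$.
\end{prop}

\begin{proof}
A power series with non-negative coefficients is a convex non-decreasing function of the logarithms of its variables. Together with Lemma \ref{lem:indep}, this gives the first assertion. If $\gamma$ is given by the chart $t$, then $\gamma^*F^{t_0}_m=F^t_m$, so $\Omega_\X$ is invariant. It is non-empty by Corollary \ref{cor:conv}, and contractible because it is convex.

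Let $K\subset\Omega_\X$ and $K'$ be compact. The functions $Z_j$ are finite and convex on $\Omega_\X$, hence bounded on $K$. Suppose that $q\in K$ and $\gamma(q)\in K'$, where $\gamma$ is given by $t$. Then $|\log X_{k;t}(q)|=|\log X_k(\gamma q)|$ is bounded in terms of $K'$. By Lemma \ref{lem:key}, the entries of the integer matrix $G_t^{-1}$ are bounded in terms of $K$ and $K'$. By (C3) this leaves finitely many $\gamma$.
\end{proof}

\subsection{The action on the whole spaces}\label{sub:vol}
For $q,q'\in\X(\pos)$ write $q<_tq'$ if $y_{i;t}(q)<y_{i;t}(q')$ for all $i$. The flow in the next proof is, up to sign, a cluster earthquake in the sense of \cite{AIK}.

\begin{lem}\label{lem:order}
If $q<_{t_0}q'$ and $q<_tq'$, then $t$ and $t_0$ have the same cluster.
\end{lem}

\begin{proof}
Define a Poisson bracket by $\{x_i,x_j\}=0$ and $\{\log y^\nu,\log(x^my^{\nu'})\}=\langle\nu,m+B\nu'\rangle$. The map \eqref{eq:cross} is the time-one flow of a function of $y^{\nu_0}$, so it preserves the bracket. For positive numbers $w_1,\dots,w_n$ put
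\[
g=\sum_iw_ig_{i;t},\qquad \Phi=\sum_iw_i\log F_{i;t},\qquad H=\log x^g+\Phi .
\]
Let $\bar\nu$ be the gradient of $\Phi$ with respect to $(\log y_i)$. The derivation $\xi=\{\cdot,H\}$ satisfies $\xi\log y^\nu=\langle\nu,g+B\bar\nu\rangle$, so it defines a vector field on $\X(\pos)$. By ($\Theta4$) and (C2), we have $\xi\log y_{k;t}=w_k\langle c_{k;t},g_{k;t}\rangle$. Thus $\xi$ is constant in the chart $t$. Since $q<_tq'$, we can choose the $w_k$ so that its time-one flow takes $q$ to $q'$.

A segment from a generic point $g'\in\sigma_t$ to the interior of the positive orthant crosses only walls with $\langle\nu_0,g'\rangle<0$. By ($\Theta4$) and continuity, every exponent $\nu$ of every $F_{i;t}$ satisfies $\langle\nu,g\rangle\le0$. At each point, $\bar\nu$ is a non-negative combination of such exponents. Hence
\[
\xi\Phi=\langle\bar\nu,g+B\bar\nu\rangle=\langle\bar\nu,g\rangle\le0,
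\]
and $\Phi(q')\le\Phi(q)$. But $q<_{t_0}q'$ gives $F_{i;t}(q)<F_{i;t}(q')$ unless $F_{i;t}=1$. So all $F_{i;t}$ equal $1$, and (C3) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domains}(3)]
We may assume that $K$ is the cube on which all logarithmic coordinates lie in $[-M,M]$. Let $T$ be the set of $\gamma$ with $\vol(K\cap\gamma K)\ge\eta$.

\emph{The $\A$-space.} For $\gamma\in T$, let $S_\gamma$ be the set of $a\in K$ at which all components of $\gamma(a)$ are at most $M$. It is convex and contains $K\cap\gamma^{-1}K$, which has volume at least $\eta$. The points of a convex subset of $K$ within distance $\rho$ of its boundary have volume at most $\rho\cdot\mathrm{area}(\partial K)$. Fix $\rho>0$ making this less than $\eta$. Then $S_\gamma$ contains a ball of radius $\rho$ centered at a point of $K\cap\gamma^{-1}K$. Each component of $\gamma$ is convex, is at most $M$ on this ball, and is at least $-M$ at its center. So it is at least $-3M$ on the ball. If $T$ were infinite, infinitely many of these balls would contain a common non-empty open set, contradicting Lemma \ref{lem:discrete}.

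\emph{The $\X$-space.} Put $W_\gamma=\{(q,q')\in K\times K\mid\gamma q<_{t_0}\gamma q'\}$. By Lemma \ref{lem:order}, if $W_\gamma$ meets $W_{\gamma'}$ then $\gamma'\gamma^{-1}$ permutes the initial cluster. So a pair lies in at most $n!$ of these sets, and $\sum_\gamma\vol(W_\gamma)\le n!\vol(K)^2$. It remains to find a positive lower bound for $\vol(W_\gamma)$ which is uniform in $\gamma\in T$.

Divide $\R^n$ into a grid of half-open cubes of side $\rho\le1$. Call an orbit of cubes under translation by $(\rho,\dots,\rho)$ a chain. Points in different cubes of a chain are comparable for $<_{t_0}$. At most $c\rho^{1-n}$ chains meet $K$, where $c$ depends only on $K$. Fix $\rho\le\eta/(2c)$. For $\gamma\in T$, some chain meets $K\cap\gamma K$ in a set of volume $v\ge2\rho^n$. The pairs $q<_{t_0}q'$ in this set have volume at least $v(v-\rho^n)/2\ge\rho^{2n}$, and $\gamma^{-1}$ maps them into $W_\gamma$. Hence $\vol(W_\gamma)\ge\rho^{2n}$.
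\end{proof}

\section{Nielsen-Thurston types for arbitrary seeds}\label{sec:NT}
The three parts of Theorem \ref{thm:main} are proved in the three subsections below.

\subsection{Periodic classes}
A periodic element is known to have fixed points in $\Z(\pos)$ \cite[Proposition 2.3]{Ish19}, but we need one in $\Omega_\Z$. We first find one in a closed set and then push it inside.

Let $S$ be a subset of a smooth manifold and $q\in S$. Call a tangent vector $v$ at $q$ \emph{inward} if, in local coordinates, $a+sw\in S$ for all $a\in S$ near $q$, all $w$ near $v$ and all $s>0$ below a fixed bound. These are the hypertangent vectors of Rockafellar's non-smooth analysis. The notion does not depend on the coordinates. Indeed, for a change of coordinates $h$ we have $h^{-1}(h(a)+sw)=a+sw'$, where $w'\to v$ as $(a,w,s)\to(q,dh_q(v),0)$.

\begin{lem}\label{lem:push}
Let $\phi$ be a diffeomorphism of finite order which preserves $S$ and fixes $q\in S$. If there is an inward vector at $q$, then $\phi$ fixes an interior point of $S$.
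\end{lem}

\begin{proof}
The set of inward vectors is invariant under $d\phi_q$. Applying the definition twice shows that it is closed under addition. Summing over an orbit, we get an inward vector $v$ fixed by $d\phi_q$. By Bochner's linearization theorem there are coordinates centered at $q$ in which $\phi$ is linear. For small $s>0$ the point $sv$ is fixed. It is interior to $S$, since $sw\in S$ for all $w$ near $v$.
\end{proof}

\begin{prop}\label{prop:fix}
A periodic element $\phi\in\Gamma$ has a fixed point in the interior of $\mathcal P$, hence in $\Omega_\A$, and a fixed point in $\Omega_\X$.
\end{prop}

\begin{proof}
\emph{The $\A$-space.} Let $\V_0$ be the finite set of all $(\phi^i)^*A_j$. Choose $M\ge1$ so that the convex set $S_0=\{a\mid\psi_u(a)\le M\text{ for all }u\in\V_0\}$ contains $[0,1]^N$. The set $S_0\cap\mathcal P\subset[0,M]^N$ is compact and $\phi$-invariant. Apply Lemma \ref{lem:radial} with $K=[-1,M+1]^N$. It shows that $S_0\cap\mathcal P$ is star-shaped with respect to every point of $[0,\delta]^N$. Its radial function from a point $z_0\in(0,\delta)^N$ is therefore positive and continuous, so it is homeomorphic to a closed disk. By Brouwer's theorem it contains a fixed point $q$.

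The vector $z_0-q$ is inward for $\mathcal P$ at $q$. Indeed, let $a\in\mathcal P$ be near $q$ and $w$ near $z_0-q$. Then $a\in K$ and $z=a+w\in[0,\delta]^N$, so $a+sw=z+(1-s)(a-z)$ lies in $\mathcal P$ for $0\le s\le1$. Now apply Lemma \ref{lem:push}.

\emph{The $\X$-space.} We minimize an invariant convex function, following the method of Kerckhoff \cite{Ker83}, which is used on the $\A$-space in \cite{Ish26}. Let $r$ be the order of $\phi$, and put
\[
\Psi=\sum_{i=0}^{r-1}\sum_{j=1}^n(\phi^i)^*(\chi_{e_j}+\chi_{-e_j}).
\]
By Lemma \ref{lem:indep}, this $\phi$-invariant function is a finite sum of functions $\chi_\nu$. So it is a Laurent series in $y$ with non-negative coefficients, it is finite on $\Omega_\X$, and it contains all the monomials $y_j^{\pm1}$. Hence it is lower semicontinuous, is strictly convex on the convex set where it is finite, and tends to infinity at infinity. It therefore has a unique minimum point $q$ on the closure $S$ of $\Omega_\X$ in $\X(\pos)$, and $\phi(q)=q$. Since $S$ is convex with interior $\Omega_\X$, the vector $z-q$ is inward for any $z\in\Omega_\X$. Lemma \ref{lem:push} applies again.
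\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Proposition \ref{prop:fix} gives (a)$\Rightarrow$(b), and Theorem \ref{thm:domains}(2) gives (b)$\Rightarrow$(a). The implication (a)$\Rightarrow$(c) is clear. Assume (c). Exhausting $\Z(\pos)$ by compact sets, we find a compact set $K$ such that $\bigcap_{l\ge0}\phi^{-l}K$ has volume $\eta>0$. Then $\vol(K\cap\phi^{-l}K)\ge\eta$ for all $l\geq 0$, so $\phi$ has finite order by Theorem \ref{thm:domains}(3).
\end{proof}

\subsection{Cluster-reducible classes}
The condition (T2) of \cite{Ish19} asks that, whenever $L\in K_t\cap K_{t'}$, the clusters of $t$ and $t'$ be connected by mutations at vertices where the coordinate of $L$ vanishes. By \cite[Proposition 2.13]{Ish19}, it implies that an element is cluster-reducible exactly when it fixes a point of $P\X(\trop)_+$. Theorem \ref{thm:main}(2) thus follows from the next lemma, which only combines known results.

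\begin{lem}\label{lem:T2}
Every seed satisfies $(\mathrm{T2})$.
\end{lem}

\begin{proof}
In the chart $t_0$, the cones $K_t$ are the $g$-vector cones of the matrix $B^T$. They form a simplicial fan, and a cluster variable is determined by its $g$-vector \cite[Theorems 2.13 and 4.9]{GHKK}. Let $L\in K_t\cap K_{t'}$. The smallest face of $K_t$ containing $L$ is also the smallest such face of $K_{t'}$. Its rays correspond to the non-zero coordinates of $L$, and to a set of cluster variables of $B^T$ common to $t$ and $t'$. By the connectedness theorem of Cao and Li \cite{CL20}, the two clusters of $B^T$ are joined by mutations which keep these variables. These mutations take place at vertices where the coordinate of $L$ vanishes. By (C3) they also join the two clusters of the seed $\bi$.
\end{proof}

\subsection{Classes of infinite order and cluster-pA classes}
Brouwer's theorem on the disk $\overline\Z$ does not suffice here, because the fixed point it provides may be interior. We show that whenever this can happen for an element of infinite order, the boundary sphere contains an invariant disk.

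\begin{prop}\label{prop:dich}
Let $\Z=\A$ or $\X$. At least one of the following holds:
\begin{enumerate}
\item[(i)] every point of $\Z(\pos)$ has finite stabilizer in $\Gamma$;
\item[(ii)] $P\Z(\trop)$ contains a $\Gamma$-invariant subset homeomorphic to a closed disk, possibly of dimension zero.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The $\A$-space.} For $u\in\V$, the function $\Trop(u)$ on $\A(\trop)$ is given in each chart by the maximum of the linear forms defined by the exponents of $u$. Put
\[
R_\A=\{G\in\A(\trop)\mid\Trop(u)(G)\le0\text{ for all }u\in\V\}.
\]
This is an invariant closed convex cone contained in the non-positive orthant. If $R_\A\ne\{0\}$, its set of rays is homeomorphic to a non-empty compact convex set, and (ii) holds.

Suppose that $R_\A=\{0\}$. By compactness of the sphere there are $u_1,\dots,u_r\in\V$ and $c>0$ with $\max_i\Trop(u_i)(a)\ge c|a|$ on $\R^N$. By (C1) we have $\psi_u(a)\ge\Trop(u)(a)$, so
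\[
c\,|\gamma(a)|\le\max_i\psi_{\gamma^*u_i}(a)\qquad(\gamma\in\Gamma,\ a\in\R^N).
\]
Let $\gamma$ range over the stabilizer of a point $q$. The values $\psi_{\gamma^*u_i}(q)=\psi_{u_i}(q)$ do not depend on $\gamma$. By Lemma \ref{lem:spread}, the functions $\psi_{\gamma^*u_i}$ have a common upper bound on a non-empty open set $U$. So the sets $\gamma U$ lie in one compact set, and Lemma \ref{lem:discrete} gives (i).

\emph{The $\X$-space.} Let $R_\X$ be the recession cone of the convex set $\Omega_\X$ in the coordinates $(\log X_{i;t})$, regarded as a subset of $\X(\trop)$ through the chart $t$. It consists of the limits of sequences $s_lz_l$ with $z_l\in\Omega_\X$ and $s_l\to+0$. A change of charts differs from its tropicalization by a bounded map, so $R_\X$ does not depend on $t$. It is thus an invariant closed cone, convex in every chart. By Proposition \ref{prop:X} it contains every $K_t$, so it has interior points. If $R_\X\ne\X(\trop)$, its set of rays is a closed disk of dimension $n-1$, and (ii) holds. Otherwise $\Omega_\X=\X(\pos)$, and Theorem \ref{thm:domains}(2) gives (i).
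\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $\phi$ have infinite order. In case (ii) of Proposition \ref{prop:dich}, apply Brouwer's theorem to the invariant disk. In case (i), apply it to $\overline\Z$; the fixed point cannot be interior. Either way $\phi$ fixes a point of $P\Z(\trop)$. A cluster-pA element has infinite order, since the identity is cluster-reducible. By part (2), its fixed points in $P\X(\trop)$ lie outside $P\X(\trop)_+$.
\end{proof}

\begin{cor}\label{cor:Teich}
Suppose that, in some chart, $\X(\trop)_+$ is contained in no closed half-space. Then $\Omega_\X=\X(\pos)$, the actions of $\Gamma$ on $\A(\pos)$ and $\X(\pos)$ are properly discontinuous, and the seed is of Teichm\"uller type.
\end{cor}

\begin{proof}
The convex cone $R_\X$ contains $\X(\trop)_+$, so it is the whole space and $\Omega_\X=\X(\pos)$. The action on $\X(\pos)$ is properly discontinuous by Theorem \ref{thm:domains}(2). So is the action on $\A(\pos)$, since $p$ is continuous and equivariant. Now (T1) follows from \cite[Proposition 2.7]{Ish19}, and (T2) is Lemma \ref{lem:T2}.
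\end{proof}

\section{An example: a cluster-pA class with interior fixed points}\label{sec:example}

Consider the skew-symmetric seed without frozen vertices whose exchange matrix is
\[
\epsilon=\begin{pmatrix}0&-2&4&-2\\2&0&-10&4\\-4&10&0&-2\\2&-4&2&0\end{pmatrix}.
\]
It belongs to the family of period one quivers of Fordy and Marsh \cite{FM11}: mutating at the vertex $1$ and listing the vertices in the order $2,3,4,1$ gives $\epsilon$ again. The resulting element $\phi\in\Gamma$ acts by
\[
\phi^*(A_1,A_2,A_3,A_4)=\Bigl(A_2,\,A_3,\,A_4,\,\frac{A_2^2A_4^2+A_3^4}{A_1}\Bigr).
\]

\begin{proof}[Proof of Theorem \ref{thm:example}]
The point with $A_1=\dots=A_4=1/\sqrt2$ is fixed by $\phi$, and so is its image under $p$. We show that $\phi$ is cluster-pA. Its action on $\A(\trop)$ is
\[
(a_1,a_2,a_3,a_4)\longmapsto\bigl(a_2,a_3,a_4,\max(2a_2+2a_4,4a_3)-a_1\bigr).
\]
Let $\lambda>1$ be the larger root of the first factor of
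\[
s^4-2s^3-2s+1=\bigl(s^2-(1+\sqrt3)s+1\bigr)\bigl(s^2-(1-\sqrt3)s+1\bigr).
\]
The field $\mathbb Q(\lambda)$ contains $\sqrt3$. If $\lambda$ were in $\mathbb Q(\sqrt3)$, its conjugate would be a real root of the second factor, which has none. So $1,\lambda,\lambda^2,\lambda^3$ are linearly independent over $\mathbb Q$. Since $2\lambda+2\lambda^3\ge4\lambda^2$, the point $G=(1,\lambda,\lambda^2,\lambda^3)$ satisfies $\phi(G)=\lambda G$.

Suppose that a positive power of $\phi$ is cluster-reducible. It preserves a simplex of $\C$, so some power $\phi^r$ with $r\ge1$ fixes a cluster variable $u$. Then
\[
\Trop(u)(G)=\Trop(u)(\phi^rG)=\lambda^r\Trop(u)(G),
\]
and $\Trop(u)(G)=0$. Thus some exponent vector of $u$ is orthogonal to $G$, and by linear independence it is zero. So $u$ has a constant term, and $u\ge1$ on $\A(\pos)$ by (C1). This is impossible, because $u$ is a coordinate of some chart and takes all positive values.
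\end{proof}

In particular this seed is not of Teichm\"uller type, and neither action is properly discontinuous. By Theorem \ref{thm:main}(1), the two fixed points lie outside $\Omega_\A$ and $\Omega_\X$, and almost every forward orbit of $\phi$ is unbounded.

\appendix
\section{The domain $\Omega_\X$ is non-empty}\label{app}

We bound the series $Z_k$ by expanding $\log Z_k$ in theta functions. Only Section \ref{sub:theta} is used. The way of reading off a coefficient of the expansion comes from the proof of \cite[Proposition 6.4]{GHKK}. Moving along $\nu^\perp$ in the direction $B\nu$ is the attractor flow of \cite{KS14}.

\begin{prop}\label{prop:log}
In $\mathbb Q[[y]]$ we have $\displaystyle\log Z_k=\sum_{l\ge1}\frac{(-1)^{l-1}}{l}\,\chi_{le_k}$.
\end{prop}

\begin{proof}
For a generic point $Q$ and $\nu\in\ZZ^n_{\ge0}$, put
\[
L_Q=\log(F_{Q,e_k}F_{Q,-e_k}),\qquad\chi_{Q,\nu}=y^\nu F_{Q,B\nu}.
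\]
By ($\Theta1$), both transform by path-ordered products as $Q$ moves. For $L_Q$ this holds because $F_{Q,e_k}F_{Q,-e_k}$ is a product of two theta functions, and for $\chi_{Q,\nu}$ because \eqref{eq:cross} fixes $x^{-B\nu}y^\nu$. Since $\chi_{Q,\nu}$ is $y^\nu$ plus higher terms, there is a unique expansion
\[
L_Q=\sum_{\nu\ne0}\alpha_\nu\chi_{Q,\nu},
\]
and the numbers $\alpha_\nu$ do not depend on $Q$. In the positive orthant we have $L_Q=\log Z_k$. So we must show that $\alpha_\nu$ is the coefficient of $y^\nu$ in $\log(1+y_k)$.

Fix $\nu\neq0$, and work modulo monomials of total degree greater than $|\nu|$. Finitely many walls remain. They lie in the finite set $\mathcal H$ of hyperplanes $(\nu')^\perp$ with $\nu'\in\ZZ^n_{\ge0}$ and $0<|\nu'|\le|\nu|$. Take a point of $\nu^\perp$ lying on no other member of $\mathcal H$, and add to it a large positive multiple of $B\nu\in\nu^\perp$. We obtain $Q_0\in\nu^\perp$ with two properties. First, the set $Q_0+\R_{\ge0}B\nu$ meets no other member of $\mathcal H$. Second, every wall through $Q_0$ contains $B\nu$, since walls are closed cones. Such a wall is initial. So $Q_0$ lies on the single wall $(e_i^\perp,1+y_i)$ if $\nu$ is a multiple of $e_i$, and on no wall if $\nu$ is not a multiple of a basis vector. Let $Q_+$ and $Q_-$ be generic points close to $Q_0$ with $\pm\langle\nu,Q_\pm\rangle>0$.

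The set $Q_++\R_{\ge0}B\nu$ meets no wall. A broken line which contributes a multiple of $y^\nu$ to $\chi_{Q_+,\nu'}$ has final velocity $-B\nu$. Traced back from $Q_+$, it never meets a wall. So it does not bend, and $\nu'=\nu$. It follows that $\alpha_\nu$ is the coefficient of $y^\nu$ in $L_{Q_+}$.

Let $J_\pm$ be the span of the monomials $y^{\nu'}$ with $\pm\langle\nu',Q_0\rangle>0$. Both spaces are closed under multiplication, and $y^\nu$ occurs in neither. A segment from the interior of the positive orthant to $Q_+$ crosses only walls with $\langle\nu_0,Q_0\rangle<0$. A segment from the interior of the negative orthant to $Q_-$ crosses only walls with $\langle\nu_0,Q_0\rangle>0$. By ($\Theta1$) and ($\Theta2$),
\[
F_{Q_+,e_k}\in1+J_-,\qquad F_{Q_-,-e_k}\in1+J_+ .
\]
The passage from $Q_-$ to $Q_+$ preserves $J_+$. It multiplies $x_k^{-1}$ by a factor $f$, where $f=1+y_k$ if $\nu$ is a multiple of $e_k$, and $f=1$ otherwise. Hence $L_{Q_+}\in\log f+J_++J_-$, which gives the required value of $\alpha_\nu$.
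\end{proof}

\begin{cor}\label{cor:conv}
Let $\beta=\max_k\sum_j[-b_{jk}]_+$. Then $\Omega_\X$ contains all points at which $X_j>2^{\beta+1}$ for every $j$.
\end{cor}

\begin{proof}
Put $S_k=y_k\prod_jZ_j^{[-b_{jk}]_+}$. By \eqref{eq:dom} we have $\chi_{le_k}\preceq S_k^l$. By Proposition \ref{prop:log}, the coefficients of $\log Z_k$ are bounded in absolute value by those of $\sum_lS_k^l/l$. Exponentiating gives $Z_k\preceq(1-S_k)^{-1}$. If $Z_k^{(r)}$ denotes the part of $Z_k$ of degree at most $r$, then
\[
Z_k^{(r+1)}\preceq\Bigl(1-y_k\prod_j\bigl(Z_j^{(r)}\bigr)^{[-b_{jk}]_+}\Bigr)^{-1}.
\]
Suppose that $0<y_j\le2^{-\beta-1}$ for all $j$. Starting from $Z_k^{(0)}=1$, induction gives $Z^{(r)}_k(y)\le2$ for all $r$ and $k$. So $Z_k(y)\le2$, and all theta series converge at $y$ by \eqref{eq:dom}.
\end{proof}

\end{document}
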